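# A short proof of the large deviation principle for mean-field particles in a fast environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasodharan and Sundaresan proved a path-space large deviation principle for the empirical measure of a finite-state mean-field particle system, jointly with the occupation measure of a fully coupled fast environment. We give a short, self-contained proof. The lower bound uses one change of measure, which applies directly to every path of finite cost, including rough paths and paths on the boundary of the simplex. The boundary is handled by the positivity of a linear differential equation. The proof works in the uniform topology, needs only continuous rates, and allows the environment to switch particle transitions off.

## 1. Introduction

### 1.1 The theorem

Let $(X,\mathcal E_X)$ and $(Y,\mathcal E_Y)$ be disjoint finite directed graphs. We discard loops, which affect neither the dynamics nor the rate function. Let $\Delta_X$ and $\Delta_Y$ be the sets of probability row vectors on $X$ and $Y$. Fix $T>0$. We write $|\cdot|$ for the $\ell^1$ norm and $\|\cdot\|$ for its supremum over $[0,T]$.

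The empirical measure $\mu_N$ of $N$ particles and the environment $Y_N$ form a Markov chain on $(\Delta_X\cap N^{-1}\mathbb Z^X)\times Y$, with transitions

$$
\begin{aligned}
(\xi,y)&\to\big(\xi+\tfrac1N(\delta_{x'}-\delta_x),\,y\big)&&\text{at rate }N\xi(x)\lambda_b(\xi,y),&&b=(x,x')\in\mathcal E_X,\\
(\xi,y)&\to(\xi,y')&&\text{at rate }N\gamma_b(\xi),&&b=(y,y')\in\mathcal E_Y.
\end{aligned}
$$

Let $P_N$ be its law on $[0,T]$. We assume the following.

**(H)** Both graphs are strongly connected. Each $\gamma_b$ is continuous and strictly positive on $\Delta_X$. Each $\lambda_b(\cdot,y)$ is continuous and is either strictly positive or identically zero. For each $b\in\mathcal E_X$, it is strictly positive for at least one $y$.

Put $m_N(t)=\delta_{Y_N(t)}$ and $\theta_N(t)=\int_0^t m_N(s)\,ds$. Let $\Theta$ be the set of paths $\theta:[0,T]\to[0,\infty)^Y$ with nondecreasing coordinates and $|\theta_t|=t$. These paths are 1-Lipschitz. Hence $\Theta$ is compact in the uniform norm, and $m_t:=\dot\theta_t\in\Delta_Y$ exists for almost every $t$. The pair $W_N=(\mu_N,\theta_N)$ takes values in

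$$S=D([0,T],\Delta_X)\times\Theta .$$

We give $S$ the uniform topology and the σ-field generated by the coordinates.

Write $\bar\lambda_b(\xi,\pi)=\sum_y\pi(y)\lambda_b(\xi,y)$. For $(\mu,\theta)\in S$ with $\mu$ absolutely continuous, define

$$
\begin{aligned}
J(\mu,\theta)=\int_0^T\Big[&\sup_{\alpha\in\mathbb R^X}\Big\{\langle\alpha,\dot\mu_t\rangle-\sum_{b=(x,x')\in\mathcal E_X}\mu_t(x)\bar\lambda_b(\mu_t,m_t)\big(e^{\alpha(x')-\alpha(x)}-1\big)\Big\}\\
+&\sup_{g\in\mathbb R^Y}\Big\{-\sum_{b=(y,y')\in\mathcal E_Y}m_t(y)\gamma_b(\mu_t)\big(e^{g(y')-g(y)}-1\big)\Big\}\Big]dt .
\end{aligned}\tag{1}
$$

Otherwise set $J=\infty$. This is the functional of [1]. There, $e^z-1$ is split as $z+\tau(z)$ and the linear terms are written using generators.

**Theorem.** *Assume (H). Suppose that $\mu_N(0)$ satisfies the large deviation principle (LDP) on $\Delta_X$ with rate function $I_0$. The initial environment $Y_N(0)$ is arbitrary. Then*

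$$I(\mu,\theta)=I_0(\mu_0)+J(\mu,\theta)$$

*has compact level sets in $S$, and for every measurable $B\subset S$,*

$$-\inf_{B^\circ}I\le\liminf_{N\to\infty}\frac1N\log P_N(W_N\in B)\le\limsup_{N\to\infty}\frac1N\log P_N(W_N\in B)\le-\inf_{\overline B}I .$$

The uniform topology is finer than the Skorokhod topology, and our σ-field is the Skorokhod Borel σ-field. So the same LDP, with compact level sets, holds in the Skorokhod topology.

### 1.2 Previous work

The main theorem of Yasodharan and Sundaresan [1] is this LDP in the Skorokhod topology. They assume in addition that every $\lambda_b(\cdot,y)$ is Lipschitz and strictly positive. Theirs is the only proof of the joint statement that I know. It follows the method of Puhalskii [2] and has four stages.

1. Exponential tightness produces subsequential rate functions.
2. Duality in Orlicz spaces gives a non-variational form of $J$.
3. The Scorza–Dragoni theorem, measurable selection and Berge's theorem identify each subsequential rate function on regular interior paths.
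4. Four successive approximations reach boundary initial points, degenerate occupation measures, non-Lipschitz paths, and finally paths that meet the boundary.

Kraaij and Schlottke [3] prove an LDP for the slow component of general slow–fast systems. They use nonlinear semigroups and a comparison principle for Hamilton–Jacobi–Bellman equations from a companion paper. Their mean-field example includes fluxes and needs only continuous rates. It is worked out for a fast diffusion, and they note that the argument carries over to a fast jump process. Budhiraja, Dupuis and Ganguly [4] treat a slow diffusion in a fast jump environment by weak convergence.

The main difficulty is present even without an environment: the rates $\xi(x)\lambda_b$ vanish on the boundary of $\Delta_X$. In that setting it has been handled by empirical measures on path space [5, 6], by perturbing paths near the boundary [7], and by explicit escape sequences [8].

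### 1.3 What is new

The contribution is the proof. It needs none of the four stages above and no Hamilton–Jacobi theory. The only large deviation result it quotes is Varadhan's lemma, applied to $\mu_N(0)$.

The key idea is the treatment of the boundary. To make particles follow a path $\mu$ with fluxes $j_b(t)$, one would let a particle at $x$ use the edge $b=(x,x')$ at rate $j_b(t)/\mu_t(x)$. This can blow up. We use $j_b(t)/(\mu_t(x)+\varepsilon)$ instead. The unnormalised vector $\mu_t+\varepsilon\mathbf 1$ solves the resulting linear forward equation exactly. By positivity, the solution $p$ that starts at $\mu_0$ satisfies

$$p_t\le\mu_t+\varepsilon\mathbf 1 .$$

This one inequality shows both that $p$ is close to $\mu$ and that it costs almost no more than $\mu$. I have not found this argument in the literature.

The other ingredients are known. Exponential martingales and entropy lower bounds are classical [9], and our martingale is a special case of the one in [1]. The duality in Lemma 2 is standard [10]. Freezing the mean-field argument along the target path goes back to Dawson and Gärtner [11]. Choosing controls with a unique limit, instead of smoothing in time, is the strategy of [4].

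The weaker hypothesis (H) requires no extra work. It covers the retrial-queue rates $\lambda y$ and $\alpha(1-y)$, $y\in\{0,1\}$, displayed in [1, Appendix A], which do not satisfy the positivity assumption of [1].

## 2. Preliminaries

### 2.1 One notation for both components

Let $\mathcal E=\mathcal E_X\cup\mathcal E_Y$. We work in $\mathbb R^X\times\mathbb R^Y$ and identify $v\in\mathbb R^X$ with $(v,0)$. For an edge $b=(z,z')$, put $\partial b=\delta_{z'}-\delta_z$. If $n_b(t)$ counts the uses of $b$ up to time $t$, then

$$\frac1N\sum_b n_b(t)\,\partial b=\Big(\mu_N(t)-\mu_N(0),\ \frac{m_N(t)-m_N(0)}N\Big).\tag{2}$$

For $\xi\in\Delta_X$, $q\in[0,\infty)^X$ and $\pi\in\Delta_Y$, define

$$r_b^\xi(q,\pi)=\begin{cases}q(x)\,\bar\lambda_b(\xi,\pi),&b=(x,x')\in\mathcal E_X,\\ |q|\,\pi(y)\,\gamma_b(\xi),&b=(y,y')\in\mathcal E_Y.\end{cases}$$

In state $(\xi,y)$, the chain uses $b$ at rate $Nr_b^\xi(\xi,\delta_y)$. Let $K$ be the maximum of $\sum_b r_b^\xi(q,\pi)$ over probability vectors $\xi,q,\pi$.

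Because of the factor $|q|=\sum_xq(x)$, every $r_b^\xi(q,\pi)$ is a linear combination of the products $q(x)\pi(y)$. By (H), each coefficient is a continuous function of $\xi$ that is strictly positive or identically zero, and at least one is strictly positive. By compactness, there is a bounded nondecreasing function $\omega\ge0$ with $\omega(0+)=0$ such that

$$r_b^\xi(q,\pi)\le\big(1+\omega(|\xi-\xi'|)\big)\,r_b^{\xi'}(q,\pi).\tag{3}$$

For $R\in[0,\infty)^{\mathcal E}$ and $\phi=(\alpha,g)$, put

$$H(R,\phi)=\sum_bR_b\big(e^{\langle\phi,\partial b\rangle}-1\big),\qquad L(R,v)=\sup_\phi\{\langle\phi,v\rangle-H(R,\phi)\}\ge0 .$$

Given $(\mu,\theta)\in S$, write $r(t)=r^{\mu_t}(\mu_t,m_t)$. Then (1) reads

$$J(\mu,\theta)=\int_0^TL(r(t),\dot\mu_t)\,dt .$$

Since $e^z-1\ge-1$,

$$L(R,v)\le L(R',v)+|R-R'|\qquad\text{whenever }R\ge R'.\tag{4}$$

Finally, let $\ell(u)=u\log u-u+1$. For all $u>0$ we have $\ell(u)\ge0$ and $u\le\ell(u)+2$.

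### 2.2 Standard facts

Consider a finite-state chain with law $P$ that uses edge $b$ at rate $N\rho_b$. Here $\rho_b$ depends on time and on the current state, and is bounded by an integrable function of time. See [12] for (F1) and (F2).

**(F1)** The process $n_b(t)-N\int_0^t\rho_b\,ds$ is a martingale with variance $N\,\mathbb E\int_0^t\rho_b\,ds$.

**(F2)** Multiply each $\rho_b$ by a positive function $u_b$ of time and state that is integrable in time. Let $Q$ be the law of the new chain, with the same initial distribution. Its likelihood ratio on $[0,t]$ is

$$Z_t=\exp\sum_b\Big(\int_{(0,t]}\log u_b\,dn_b-N\int_0^t(u_b-1)\rho_b\,ds\Big),$$

where $u_b$ is evaluated at the state just before each jump. In particular, $Z$ is a $P$-martingale with $Z_0=1$. If $\rho_b\ell(u_b)$ is integrable in time for each state, then (F1) gives

$$\operatorname{Ent}(Q|P):=\mathbb E_Q\log\frac{dQ}{dP}=N\,\mathbb E_Q\int_0^T\sum_b\rho_b\,\ell(u_b)\,dt .$$

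If the new chain instead starts from the initial distribution conditioned on an event $O$, the right side gains the term $-\log P(O)$.

**(F3)** For probability measures $P,Q$ and an event $B$,

$$Q(B)\log\frac1{P(B)}\le\operatorname{Ent}(Q|P)+\log2 .$$

This follows from Jensen's inequality on $B$ and on its complement.

**(F4)** (Varadhan's lemma [13, Theorem 4.3.1].) For continuous $f:\Delta_X\to\mathbb R$,

$$\frac1N\log\mathbb E\,e^{Nf(\mu_N(0))}\to\sup(f-I_0).$$

### 2.3 Two elementary lemmas

**Lemma 1.** *Let $h(t,\xi,\pi)$ be measurable in $t$, continuous in $\xi\in\Delta_X$, linear in $\pi\in\Delta_Y$, and dominated by an integrable function of $t$. Then $(\mu,\theta)\mapsto\int_0^\cdot h(s,\mu_s,m_s)\,ds$ is continuous from $S$ to $C[0,T]$.*

*Proof.* Let $(\mu^k,\theta^k)\to(\mu,\theta)$. By dominated convergence,

$$\int_0^T\max_y|h(s,\mu^k_s,\delta_y)-h(s,\mu_s,\delta_y)|\,ds\to0,$$

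so we may replace $\mu^k$ by $\mu$. It remains to show that $\int_0^tc(s)(m^k_s(y)-m_s(y))\,ds\to0$ uniformly in $t$ for each integrable $c$. This holds for step functions because $\theta^k\to\theta$. It extends to all $c$ by $L^1$ approximation, since $|m^k_s(y)-m_s(y)|\le1$. ∎

**Lemma 2.** *Let $R\in(0,\infty)^{\mathcal E}$, and let $v\in\mathbb R^X$ have sum zero. There is $u\in(0,\infty)^{\mathcal E}$, depending continuously on $(R,v)$, such that*

$$\sum_bR_bu_b\,\partial b=(v,0),\qquad\sum_bR_b\,\ell(u_b)=L(R,v).$$

*Proof.* The function $\Psi(\phi)=\langle\phi,v\rangle-H(R,\phi)$ is unchanged when a constant is added to $\alpha$ or to $g$. So it suffices to maximise it on the subspace $V$ where $\alpha$ and $g$ both have sum zero.

By strong connectivity, every nonzero $\phi\in V$ increases strictly along some edge. Hence $\max_b\langle\phi,\partial b\rangle\ge c|\phi|$ on $V$ for some $c>0$. It follows that $\Psi$ is strictly concave on $V$ and tends to $-\infty$ at infinity, locally uniformly in $(R,v)$. Its maximiser $\phi\in V$ is therefore unique and locally bounded in $(R,v)$, hence continuous.

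Put $u_b=e^{\langle\phi,\partial b\rangle}$. The first identity is $\nabla\Psi(\phi)=0$. Substituting it into $\Psi(\phi)$ gives the second. ∎

## 3. The upper bound and compactness of level sets

A *test function* is a function $\phi_t=(\alpha_t,g_t)$ with rational values that, for some $n$, is constant on each interval $(iT/n,(i+1)T/n]$. For $w=(\mu,\theta)\in S$, put

$$F_t^\phi(w)=\int_{(0,t]}\langle\alpha_s,d\mu_s\rangle-\int_0^tH(r(s),\phi_s)\,ds .$$

The first integral is a finite sum of increments of $\mu$.

The functions $f_i(\xi)=\min_\zeta\{I_0(\zeta)+i|\xi-\zeta|\}$, $i\ge1$, are continuous and nonnegative, and they increase to $I_0$. Enumerate as $G_1,G_2,\dots$ the countably many functionals

$$w\mapsto f_i(\mu_0)+\sup_{t\le T}F^\phi_t(w).$$

Each $G_j$ is continuous by Lemma 1. Also $G_j\le I$, by the definition of $L$ and because $L\ge0$.

Apply (F2) with $u_b=e^{\langle\phi_t,\partial b\rangle}$. By (2),

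$$\log Z_t=NF_t^\phi(W_N)+\int_{(0,t]}\langle g_s,dm_N(s)\rangle .$$

The last integral telescopes on each interval where $g$ is constant. Its absolute value is therefore at most a constant $c_\phi$ independent of $N$ and $t$. Doob's inequality for the martingale $e^{Nf_i(\mu_N(0))}Z_t$, followed by (F4), gives

$$P_N\big(G_j(W_N)>a\big)\le e^{c_\phi-Na}\,\mathbb E\,e^{Nf_i(\mu_N(0))}\le e^{-Na+o(N)}.\tag{5}$$

The rest of the upper bound is deterministic.

**Lemma 3.** *Let $0\le a<\infty$, and let $w^k=(\mu^k,\theta^k)\in S$ satisfy $G_j(w^k)\le a$ for all $j\le k$. Then a subsequence converges uniformly to some $w$ with $I(w)\le a$.*

*Proof.* We use twice that $H(r(s),\phi)\le Ke^\beta$ when $\phi=(\pm\beta\delta_x,0)$ and $\beta>0$.

*Convergence.* Fix an integer $\beta\ge1$, and cut $[0,T]$ into equal intervals of length at most $e^{-\beta}$. Consider the finitely many test functions that equal $(\pm\beta\delta_x,0)$ on one such interval $(s,s']$ and vanish elsewhere. For all large $k$, they give

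$$|\mu^k_t(x)-\mu^k_s(x)|\le\frac{a+K}\beta\qquad(t\in[s,s'],\ x\in X)\tag{6}$$

on every one of these intervals.

Pass to a subsequence along which $\theta^k$ converges and $\mu^k_s$ converges for every $s\in T\mathbb Q\cap[0,T]$. Since $\beta$ is arbitrary, (6) shows that $\mu^k$ is uniformly Cauchy. Let $w=(\mu,\theta)$ be the limit. Then $\mu$ satisfies (6) for every $\beta$, so it is continuous. By continuity of the $G_j$, we have $G_j(w)\le a$ for all $j$. Letting $i\to\infty$,

$$I_0(\mu_0)+F^\phi_T(w)\le a\qquad\text{for every test function }\phi.\tag{7}$$

*Absolute continuity.* Take finitely many disjoint intervals $(s_l,t_l]$ with endpoints in $T\mathbb Q$ and total length at most $e^{-\beta}$. Use (7) with $\phi=(\pm\beta\delta_x,0)$ on each of them and $\phi=0$ elsewhere. With suitable signs, this gives

$$\sum_l|\mu_{t_l}(x)-\mu_{s_l}(x)|\le\frac{a+K}\beta .$$

Since $\mu$ is continuous, the bound extends to arbitrary endpoints. So $\mu$ is absolutely continuous.

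*The cost.* We can now write

$$F_T^\phi(w)=\int_0^T\big[\langle\phi_t,\dot\mu_t\rangle-H(r(t),\phi_t)\big]dt .$$

Every bounded measurable $\phi$ is an almost everywhere limit of uniformly bounded test functions. By dominated convergence, (7) holds for all such $\phi$.

Let $\psi_1=0,\psi_2,\dots$ be dense in $\mathbb R^X\times\mathbb R^Y$. Take $\phi_t$ to be the first of $\psi_1,\dots,\psi_n$ that maximises the integrand at time $t$. The resulting integrands are nonnegative and increase to $L(r(t),\dot\mu_t)$ as $n\to\infty$. Monotone convergence gives $I(w)\le a$. ∎

**Level sets.** Since $G_j\le I$, Lemma 3 applies to every sequence in $\{I\le a\}$. So this set is compact.

**Upper bound.** We may assume $\inf_{\overline B}I>0$. Let $0\le a<\inf_{\overline B}I$. For some $k$,

$$B\subset\bigcup_{j\le k}\{G_j>a\},$$

since otherwise Lemma 3 would produce a point of $\overline B$ with $I\le a$. By (5), $\limsup_N\frac1N\log P_N(W_N\in B)\le-a$. Now let $a\uparrow\inf_{\overline B}I$. ∎

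## 4. The lower bound

Fix $(\mu,\theta)\in B^\circ$ with $I(\mu,\theta)<\infty$, and write $m=\dot\theta$ and $J=J(\mu,\theta)$. We must show that

$$\liminf_N\frac1N\log P_N(W_N\in B)\ge-I_0(\mu_0)-J.\tag{8}$$

Fix $\varepsilon\in(0,1)$ and let $d$ be the number of points of $X$. Constants $C$ depend only on the model and on $T$.

### Step 1. Choose the tilt

Let $\sigma$ be the uniform distribution on $Y$. Put

$$\mu_t^+=\mu_t+\varepsilon\mathbf 1,\qquad\hat m_t=\frac{m_t+\varepsilon\sigma}{1+\varepsilon},\qquad\hat\theta_t=\int_0^t\hat m_s\,ds,\qquad R(t)=r^{\mu_t}(\mu_t^+,\hat m_t).$$

Note that $\mu_t^+$ is not normalised. Since $\mu_t^+\ge(1+\varepsilon)\mu_t$,

$$\mu_t(x)m_t(y)\le\mu_t^+(x)\hat m_t(y)\le\mu_t(x)m_t(y)+3\varepsilon .$$

Hence $R(t)\ge r(t)$ and $|R(t)-r(t)|\le C\varepsilon$. The coordinates of $\mu^+_t$ and $\hat m_t$ are bounded away from zero uniformly in $t$, so the same is true of each $R_b(t)$.

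Apply Lemma 2 to $(R(t),\dot\mu_t)$, and then use (4). We obtain measurable functions $u_b(t)>0$ with

$$\sum_bR_b(t)u_b(t)\,\partial b=(\dot\mu_t,0)\quad\text{for a.e. }t,\tag{9}$$

$$\int_0^T\sum_bR_b(t)\,\ell(u_b(t))\,dt\le J+C\varepsilon.\tag{10}$$

In particular $\ell(u_b)$ is integrable, and so is $u_b\le\ell(u_b)+2$.

### Step 2. Compare two solutions of a linear equation

For $\pi\in\Delta_Y$, let $A_t(\pi)$ be the generator matrix on $X$ with rates $u_b(t)\bar\lambda_b(\mu_t,\pi)$. Let $\Gamma_t$ be the generator matrix on $Y$ with rates $u_b(t)\gamma_b(\mu_t)$. Their entries are integrable in $t$, and

$$\sum_bu_b(t)\,r_b^{\mu_t}(q,\pi)\,\partial b=\big(qA_t(\pi),\ |q|\,\pi\Gamma_t\big).\tag{11}$$

So (9) says that, for almost every $t$,

$$\dot\mu_t^+=\mu_t^+A_t(\hat m_t),\qquad\hat m_t\Gamma_t=0 .$$

As $\Gamma_t$ is irreducible, $\hat m_t$ is its only invariant probability vector.

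Let $p$ solve

$$\dot p_t=p_tA_t(\hat m_t),\qquad p_0=\mu_0 .$$

This is the forward equation of a Markov chain, so it preserves nonnegativity and total mass. Thus $p_t\in\Delta_X$. The difference $\mu^+-p$ solves the same equation and starts at $\varepsilon\mathbf 1$, so it is nonnegative with mass $d\varepsilon$. Therefore

$$p_t\le\mu_t^+,\qquad\|p-\mu\|\le2d\varepsilon.\tag{12}$$

Also $\|\hat\theta-\theta\|\le2T\varepsilon$. From now on, take $\varepsilon$ so small that $(p,\hat\theta)\in B^\circ$.

### Step 3. The tilted chain converges to $(p,\hat\theta)$

By the LDP lower bound for $\mu_N(0)$ and a diagonal choice, there are radii $a_N\to0$ such that the events $O_N=\{|\mu_N(0)-\mu_0|<a_N\}$ satisfy

$$\liminf_N\frac1N\log P_N(O_N)\ge-I_0(\mu_0).\tag{13}$$

For large $N$, let $Q_N$ be the law of the chain whose initial distribution is conditioned on $O_N$ and which uses edge $b$ at rate

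$$N\,u_b(t)\,\rho_b(t),\qquad\text{where }\rho_b(t)=r_b^{\mu_t}(\mu_N(t),m_N(t)).$$

Thus $\lambda$ and $\gamma$ are evaluated along the deterministic path $\mu$.

Write $o(1)$ for processes that tend to zero uniformly on $[0,T]$ in $Q_N$-probability. By (F1) and Doob's $L^2$ inequality,

$$\frac{n_b(t)}N=\int_0^tu_b\rho_b\,ds+o(1).$$

Multiply by $\partial b$, sum over $b$, and use (2) and (11). This gives

$$\mu_N(t)=\mu_0+\int_0^t\mu_N(s)A_s(m_N(s))\,ds+o(1),\qquad\int_0^tm_N(s)\Gamma_s\,ds=o(1).\tag{14}$$

By Lemma 1, the map $\vartheta\mapsto\|\int_0^\cdot\dot\vartheta_s\Gamma_s\,ds\|$ is continuous on the compact set $\Theta$. It vanishes only when $\dot\vartheta_s\Gamma_s=0$ almost everywhere, that is, only at $\hat\theta$. So it is bounded away from zero outside any neighbourhood of $\hat\theta$. The second relation in (14) therefore gives $\theta_N=\hat\theta+o(1)$.

Lemma 1 now gives

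$$\int_0^tp_sA_s(m_N(s))\,ds=\int_0^tp_sA_s(\hat m_s)\,ds+o(1)=p_t-\mu_0+o(1).$$

Subtracting this from the first relation in (14),

$$\mu_N(t)-p_t=\int_0^t(\mu_N(s)-p_s)A_s(m_N(s))\,ds+o(1).$$

The norm of $A_s(\pi)$ is at most $C\sum_bu_b(s)$, which is integrable. By Gronwall's inequality, $\mu_N=p+o(1)$. Hence

$$W_N\to(p,\hat\theta)\text{ in }Q_N\text{-probability},\qquad Q_N(W_N\in B)\to1.\tag{15}$$

### Step 4. Bound the entropy

Put $\eta_N=\omega(\|\mu_N-\mu\|)$. By (3), the rate of $b$ under $P_N$ can be written as $N\rho_b/\kappa_b$, where $\kappa_b>0$ is a function of time and state with

$$\max(\kappa_b,\kappa_b^{-1})\le1+\eta_N .$$

When both rates vanish, take $\kappa_b=1$. Passing from $P_N$ to $Q_N$ multiplies the rate by $u_b\kappa_b$. Moreover,

$$
\begin{aligned}
\kappa_b^{-1}\ell(u_b\kappa_b)&=\ell(u_b)+u_b\log\kappa_b+\kappa_b^{-1}-1\\
&\le\ell(u_b)+\eta_N(u_b+1)\\
&\le(1+\eta_N)\,\ell(u_b)+3\eta_N .
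\end{aligned}
$$

Since $\sum_b\rho_b\le K$, (F2) gives

$$\frac1N\operatorname{Ent}(Q_N|P_N)\le-\frac1N\log P_N(O_N)+\mathbb E_{Q_N}\big[(1+\eta_N)\Phi(W_N)+3KT\eta_N\big],\tag{16}$$

where, for $(\nu,\vartheta)\in S$,

$$\Phi(\nu,\vartheta)=\int_0^T\sum_br_b^{\mu_t}(\nu_t,\dot\vartheta_t)\,\ell(u_b(t))\,dt .$$

The functional $\Phi$ is bounded, and it is continuous by Lemma 1. The inequality $p_t\le\mu_t^+$ gives $r^{\mu_t}(p_t,\hat m_t)\le R(t)$. So by (10),

$$\Phi(p,\hat\theta)\le J+C\varepsilon .$$

The variables $\eta_N$ are uniformly bounded. By (12) and (15), $\eta_N\le\eta:=\omega(3d\varepsilon)$ with $Q_N$-probability tending to one. Hence (13), (15) and (16) yield

$$\limsup_N\frac1N\operatorname{Ent}(Q_N|P_N)\le I_0(\mu_0)+(1+\eta)(J+C\varepsilon)+3KT\eta .$$

Since $Q_N(W_N\in B)\to1$, (F3) gives

$$\liminf_N\frac1N\log P_N(W_N\in B)\ge-I_0(\mu_0)-(1+\eta)(J+C\varepsilon)-3KT\eta .$$

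Let $\varepsilon\downarrow0$, so that $\eta\to0$. This proves (8) and completes the proof of the Theorem. ∎

## References

1. S. Yasodharan and R. Sundaresan, *Large deviations of mean-field interacting particle systems in a fast varying environment*, Ann. Appl. Probab. 32 (2022), 1666–1704. Descriptions above refer to arXiv:2008.06855.
2. A. A. Puhalskii, *On large deviations of coupled diffusions with time scale separation*, Ann. Probab. 44 (2016). arXiv:1306.5446.
3. R. C. Kraaij and M. C. Schlottke, *A large deviation principle for Markovian slow-fast systems*, arXiv:2011.05686.
4. A. Budhiraja, P. Dupuis and A. Ganguly, *Large deviations for small noise diffusions in a fast Markovian environment*, Electron. J. Probab. 23 (2018). arXiv:1705.02948.
5. C. Léonard, *Large deviations for long range interacting particle systems with jumps*, Ann. Inst. H. Poincaré Probab. Statist. 31 (1995), 289–323.
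6. V. S. Borkar and R. Sundaresan, *Asymptotics of the invariant measure in mean field models with jumps*, Stochastic Systems 2 (2012). arXiv:1107.4142.
7. P. Dupuis, K. Ramanan and W. Wu, *Large deviation principle for finite-state mean field interacting particle systems*, arXiv:1601.06219.
8. A. Agazzi, L. Andreis, R. I. A. Patterson and D. R. M. Renger, *Large deviations for Markov jump processes with uniformly diminishing rates*, arXiv:2102.13040.
9. C. Kipnis and C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer, 1999.
10. A. Shwartz and A. Weiss, *Large Deviations for Performance Analysis*, Chapman & Hall, 1995.
11. D. A. Dawson and J. Gärtner, *Large deviations from the McKean–Vlasov limit for weakly interacting diffusions*, Stochastics 20 (1987), 247–308.
12. P. Brémaud, *Point Processes and Queues: Martingale Dynamics*, Springer, 1981.
13. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
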